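\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximations of the multiplicative stochastic heat equation\\ by a Poisson process in the plane}
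\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernel $\theta_n(t,x)=n\sqrt{tx}\,(-1)^{N_n(t,x)}$, built from a planar Poisson process, converges to white noise. It has been used to approximate fractional Brownian motion and equations with additive noise. In this paper it is used as a multiplicative noise in the heat equation, and the Wong--Zakai principle is shown to break down. At a fixed coupling constant, no counterterm of size $O(n)$ gives a non-zero limit with a bounded moment of order greater than one. At the vanishing coupling $\gamma(\log n)^{-1/4}$, with an explicit counterterm, the solutions converge in law to the multiplicative stochastic heat equation. The white noise driving the limit is independent of the limit of $\theta_n$.

\medskip\noindent
\emph{Keywords:} Kac--Stroock kernel; KPZ equation; Poisson process; stochastic heat equation; weak convergence
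\end{abstract}

\section{Introduction}

The multiplicative stochastic heat equation is the It\^o equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\partial_x^2u+\sqrt{\alpha(x)}\,u\,\dot W,
\end{equation}
where $\dot W$ is a space--time white noise and $\alpha\ge0$ is bounded (see Walsh \cite{Wa} and Bertini and Cancrini \cite{BC}). Its logarithm is the Cole--Hopf solution of the KPZ equation. Its use as a model rests on the expectation that a noise which is close to white may be replaced by $\dot W$.

Results of this kind are called Wong--Zakai theorems. Hairer and Pardoux \cite{HP} proved one for mollified white noise; see also Gu and Tsai \cite{GT}. Non-Gaussian noises were treated by Hairer and Shen \cite{HS}, by Chandra and Shen \cite{CS} and, for directed polymers, by Parekh \cite{Pa}. In these works the noise is mixing, and a divergent counterterm (with a moving frame, if necessary) suffices for convergence.

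A classical approximation of white noise uses the parity of a Poisson process. Stroock \cite{St} showed that $\sqrt n\int_0^t(-1)^{N(nr)}\dd r$ converges in law to Brownian motion. For a Poisson process $N_n$ of intensity $n$ in the plane, put
\begin{equation}\label{theta}
\theta_n(t,x)=n\sqrt{tx}\,(-1)^{N_n(t,x)},\qquad B_n(t,x)=\int_0^t\!\!\int_0^x\theta_n(t',y)\dd y\dd t'.
\end{equation}
Bardina and Jolis \cite{BJ} proved that $B_n$ converges to the Brownian sheet. By integrating deterministic kernels against $\theta_n$, Bardina, Jolis and Tudor \cite{BJT} obtained the fractional Brownian sheet, and Li and Dai \cite{LD} obtained fractional Brownian motion. Bardina, Jolis and Quer-Sardanyons \cite{BJQ} showed that $\theta_n$ can replace an additive white noise in a semilinear heat equation; see \cite{BB,BMQ} for extensions. Deya, Jolis and Quer-Sardanyons \cite{DJQ} treated a multiplicative noise of trace class, using one-parameter kernels.

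All of these results on the planar kernel reduce to its linear functionals. We ask whether $\theta_n$ can still replace white noise when it acts multiplicatively. We therefore study
\begin{equation}\label{un}
\partial_tu_n=\tfrac12\partial_x^2u_n+(\beta_n\theta_n-c_n)u_n,
\end{equation}
where $\beta_n>0$ is a coupling constant and $c_n$ is a deterministic counterterm.

We show that for constant $\beta_n$ the normalized moments of the total mass of $u_n$ diverge, for every counterterm of size $O(n)$. Our main result is that the correct choice is
\begin{equation}\label{choice}
\beta_n=\frac{\gamma}{(\log n)^{1/4}},\qquad
c_n(x)=\frac12\beta_n^2n^{1/2}x^{1/2}+\frac{\sqrt\pi}{4}\beta_n^4n^{1/4}x^{3/4},
\end{equation}
with $\gamma>0$. Although $\beta_n\theta_n$ then tends to zero, $u_n$ converges to the solution of \eqref{she} with $\alpha(x)=\gamma^4x/2$. Moreover, $W$ is independent of the Brownian sheet to which $B_n$ converges.

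The reason is visible in the four-point function. The signs $\sigma(t,x)=(-1)^{N_n(t,x)}$ decorrelate over distances of order $1/n$, but
\[
\E[\sigma(t,x)\sigma(t,x+r)\sigma(t',x)\sigma(t',x+r)]=\e^{-2nr|t-t'|}.
\]
Thus $\sigma(t,x)\sigma(t,x+r)$ persists for a time $1/(nr)$. The diffusion creates such products for $r$ up to $n^{-1/2}$. Together they act as a noise whose variance is of order $\beta_n^4\int_{1/n}^{1/\sqrt n}\dd r/r$.

Hairer \cite{Ha} and Gerencs\'er and Toninelli \cite{GeT} discovered that a diverging variance, tamed by a vanishing coupling, can produce a new white noise in the KPZ equation; see also Dareiotis and Gerencs\'er \cite{DG}. Their noises are Gaussian and rougher than white. Here the noise converges to white noise, and the divergence comes from its long-range higher correlations. So neither the Gaussian results nor those for mixing fields apply.

Our proof uses exponential correctors, as in the homogenization theorem of Hairer, Pardoux and Piatnitski \cite{HPP}. The errors are bounded by a Dirichlet form, in the spirit of Kipnis and Varadhan \cite{KV}. The limit is identified by its response to shifts of the noise and by its second moment, following ideas of Shamov \cite{Sh} and Quastel, Ram\'irez and Vir\'ag \cite{QRV}.

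Section \ref{s2} contains the definitions, the two theorems and the notation. The correctors are constructed in Section \ref{s3} and used in Section \ref{s4} to compute moments. Section \ref{s5} identifies the limit law, and Section \ref{s6} treats larger coupling constants.

\section{Preliminaries}\label{s2}

Fix $0<s<T$, an interval $I=(a,b)$ with $0<a<b<\infty$, and $u_0\in H_0^1(I)$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$ in the space variables.

\begin{defn}
Let $N_n$ be a Poisson random measure on $\R_+^2$ with intensity $n$ times Lebesgue measure, and $N_n(t,x)=N_n([0,t]\times[0,x])$. Then $u_n$ is the mild solution of \eqref{un} on $[s,T]\times I$ with $u_n(s)=u_0$ and Dirichlet boundary conditions.
\end{defn}

\begin{defn}
Let $\alpha(x)=\gamma^4x/2$, and let $P_t$ be the Dirichlet heat kernel of $\frac12\partial_x^2$ on $I$. Then $u$ is the unique adapted field, bounded in $L^2(\Omega)$, such that
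\[
u(t,x)=P_{t-s}u_0(x)+\int_s^t\!\!\int_IP_{t-t'}(x,y)\sqrt{\alpha(y)}\,u(t',y)\,W(\mathrm dt',\mathrm dy).
\]
\end{defn}

The following is Theorem 1.1 of \cite{BJ}.

\begin{lem}\label{BJlem}
For every $S>0$, $B_n$ converges in law in $\mathcal C([0,S]^2)$ to a Brownian sheet $B$.
\end{lem}

We can now state our results.

\begin{thm}\label{T1}
Let $\beta_n$ and $c_n$ be given by \eqref{choice}. For every $S>0$, the pair $(u_n,B_n)$ converges in law in $L^2([s,T]\times I)\times\mathcal C([0,S]^2)$ to $(u,B)$, where $B$ is a Brownian sheet independent of $W$. The convergence holds jointly with that of any finite family of variables $\la u_n(t),\varphi\ra$, where $t\in[s,T]$ and $\varphi\in L^2(I)$.
\end{thm}

\begin{thm}\label{T2}
Let $u_0\ge0$, $u_0\neq0$, $q>1$ and $C_1>0$. There is $c>0$ such that the following holds for large $n$. For every $\beta_n\in(0,C_1]$ and every deterministic measurable $c_n(t,x)$ with $|c_n|\le C_1n$, the mass $\mathcal Z_n=\int_Iu_n(T,x)\dd x$ satisfies
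\[
\|\mathcal Z_n\|_q\ge c\,\beta_n^2\sqrt{\log n}\;\E\mathcal Z_n.
\]
In particular, if $\beta_n^4\log n\to\infty$ and $\mathcal Z_n$ is bounded in $L^q$, then $\mathcal Z_n\to0$ in $L^1$.
\end{thm}

\begin{rem}
For $u_0\ge0$, $u_0\ne0$, the function $\log u_n$ solves the KPZ equation forced by $\beta_n\theta_n-c_n$. So Theorem \ref{T1} gives convergence to the Cole--Hopf solution. The fractional processes of \cite{BJT,LD} are Wiener integrals with respect to the limiting sheet, and so are independent of $u$.
\end{rem}

\begin{rem}
Theorem \ref{T2} excludes a Wong--Zakai theorem with convergence of any moment of order $q>1$. We do not prove that convergence in law without such a moment bound is impossible. Both theorems concern a rectangle away from the axes, where $\theta_n$ degenerates.
\end{rem}

We turn to notation. Put $\ep=n^{-1/2}$, $\rho=nt$ and $\mathcal O=(a_0,b_0)=(a/2,b+1)$. For bounded Borel sets $A,A'$,
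\begin{equation}\label{cov}
\Cov\bigl((-1)^{N_n(A)},(-1)^{N_n(A')}\bigr)=\e^{-2n|A\triangle A'|}\bigl(1-\e^{-4n|A\cap A'|}\bigr)\ge0.
\end{equation}
The \emph{environment} at time $t$ consists of the sign $\varsigma=\sigma(t,a_0)$ and the point process $\omega=N_n([0,t]\times\cdot)$ on $\mathcal O$. It is a Markov process, and $\sigma(y)=\varsigma(-1)^{\omega(a_0,y]}$ for $y\in\mathcal O$. We usually omit $t$.

In Sections \ref{s3}--\ref{s5} we assume \eqref{choice} and write $\beta=\beta_n$, so that $\beta^4\log n=\gamma^4$. There we also take $\varsigma$ at time $s$ to be a fair sign, independent of $\omega$ and of the later jumps. This changes $u_n$ on an event of probability at most $\e^{-2nsa_0}$. A function of the environment is \emph{odd} or \emph{even} according to its parity in $\varsigma$.

For $z\in\mathcal O$, let $\Phi^{[\pm z]}=\Phi(\varsigma,\omega\pm\delta_z)$, and let $\Phi^{[\pm a_0]}=\Phi(-\varsigma,\omega)$. Put $D_z\Phi=\Phi^{[z]}-\Phi$ and
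\begin{gather*}
\nu^+=na_0\delta_{a_0}+n\1_{\mathcal O}\dd z,\qquad \nu^-=na_0\delta_{a_0}+t^{-1}\omega,\\
\cL^\pm\Phi=\int(\Phi^{[\pm z]}-\Phi)\,\nu^\pm(\mathrm dz),\qquad
\Gamma^\pm(\Phi,\Psi)=\int D_z\Phi\,D_z\Psi\,\nu^\pm(\mathrm dz).
\end{gather*}
The generator of the environment is $\cL^+$. If $\Phi$ is a function of $\sigma$, then $\Phi^{[-z]}=\Phi^{[z]}$ and $(D_z\Phi)^{[z]}=-D_z\Phi$. The Mecke formula \cite[Theorem 4.1]{LP} reads
\begin{equation}\label{mecke}
\E\int Y_z\,\nu^-(\mathrm dz)=\E\int Y_z^{[z]}\,\nu^+(\mathrm dz).
\end{equation}
For $\psi=(\psi_z)_{z\in\mathcal O}$, let $\dv\psi=\sum_{z\in\omega}\psi_z^{[-z]}-\rho\int\psi_z\dd z$. Then
\begin{equation}\label{ibp}
\E[\Phi\dv\psi]=\rho\,\E\int\psi_zD_z\Phi\dd z,\qquad
\Phi\dv\psi=\dv(\psi_z\Phi^{[z]})+\rho\int\psi_zD_z\Phi\dd z.
\end{equation}

We write $\Phi^\circ=\Phi-\E\Phi$. The letter $p$ denotes a pair $(y,y')$ with $y<y'$ in $\mathcal O$, and $\mathrm dp=\mathrm dy\dd y'$. We put
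\[
J_p=(y,y'],\quad r=y'-y,\quad\lambda_p=1+2nr,\quad\chi_p=\sigma(y)\sigma(y'),\quad\xi_p=\chi_p^\circ=\chi_p-\e^{-2\rho r}.
\]

The constants $c,C>0$ do not depend on $n$, $t$, the space variables or the scale $\lambda$ below, and may change from line to line. For a random variable $R$ and a deterministic $A$,
\[
R\lesssim A\quad\text{means that}\quad\|R\|_q\le C_qA\ \text{ for every }q\in[2,\infty)\text{ and }n\ge n_0(q).
\]
Such bounds can be multiplied, added and integrated. Finally, let
\[
e_\lambda(x)=\exp(-c\sqrt\lambda\,|x|-c\ep\lambda),\qquad1\le\lambda\le Cn.
\]
Sums over $\lambda$ run over the $O(\log n)$ powers of $2$ in this range. For fixed $\tau>0$,
\begin{equation}\label{dy}
\sum_\lambda\lambda^\tau e_\lambda(x)\le C(|x|+\ep^{1/2})^{-2\tau}.
\end{equation}

\section{Correctors for $u_n$}\label{s3}

In this section we construct two correctors and estimate them at a fixed time. The first removes $\theta_n$ from the equation, and the second removes the quadratic term left by the first. Primes on functions denote derivatives in $x$, and $\partial_t$ is taken with the environment fixed.

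Define
\[
h_1(x)=\tfrac12\beta\sqrt\rho\int_{\mathcal O}\e^{-2\sqrt{ny}\,|x-y|}\sigma(y)\dd y.
\]
Since $\cL^+\sigma(y)=-2ny\,\sigma(y)$, we have
\begin{equation}\label{h1eq}
\tfrac12h_1''+\cL^+h_1+\beta\theta_n=0\quad\text{on }\mathcal O.
\end{equation}
Let $V=\frac12h_1'^2+\frac12\Gamma^+(h_1,h_1)$. Then $V(x)=\int v(x,p)\chi_p\dd p$ where, with $m=2\sqrt{ny}$ and $m'=2\sqrt{ny'}$,
\begin{equation}\label{v}
v(x,p)=\tfrac14\beta^2\rho\,\e^{-m|x-y|-m'|x-y'|}\bigl(mm'\sgn(x-y)\sgn(x-y')+m^2\bigr).
\end{equation}
An integration by parts gives
\begin{equation}\label{w}
w_p=w(y,r):=\int_\R v(x,p)\dd x=\beta^2\rho\sqrt{ny}\,\e^{-2r\sqrt{n(y+r)}}.
\end{equation}
Put $\kappa=\beta^2n^{3/2}$. For $i=0,1,2$,
\begin{equation}\label{vb}
|v(x,p)|\le C\kappa\ep^{-1}\e^{-c|x-y|/\ep-c\ep\lambda_p},\qquad|\partial_y^iw(y,r)|\le C\kappa\,\e^{-c\ep\lambda_p}.
\end{equation}

Let $g^0_\lambda(x)=\e^{-\sqrt{2\lambda}|x|}$, $g^1_\lambda(x)=-\sgn(x)g^0_\lambda(x)$ and $k^j(\cdot,p)=g^j_{\lambda_p}*v(\cdot,p)$ for $j=0,1$. The kernel $k=(2\lambda_p)^{-1/2}k^0$ satisfies $k'=k^1$ and $\frac12k''=\lambda_pk-v$. Since $\sqrt{\lambda_p}\le C/\ep$,
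\begin{equation}\label{kb}
|k^j(x,p)|\le C\kappa\,e_{\lambda_p}(x-y).
\end{equation}
Define
\[
h_2(x)=\int k(x,p)\xi_p\dd p,\qquad\tilde h_2(x)=\int k(x,p)\zeta_p\dd p,
\]
where $\zeta_p=(\omega(J_p)-\rho r)\chi_p+2\rho r\,\e^{-2\rho r}$. Direct computation gives $(\partial_t+\cL^+)\xi_p=-2nr\xi_p$ and $(-\partial_t+\cL^-)\xi_p=-2nr\xi_p-\frac2t\zeta_p$. Also $\partial_tk=k/t$. Hence
\begin{equation}\label{h2eq}
(\pm\partial_t+\cL^\pm)h_2+\tfrac12h_2''+V^\circ=(1\pm t^{-1})h_2-\tfrac2t\1_-\tilde h_2,
\end{equation}
where $\1_-$ is $1$ for the lower sign and $0$ for the upper sign. Note that $h_1$ is odd and $h_2$ is even.

Let $h=h_1+h_2$. Let $h_{2,\lambda}$ be the part of $h_2$ coming from $\lambda\le\lambda_p<2\lambda$, and put
\[
A_\lambda=h_{2,\lambda}',\qquad S_\lambda=A_\lambda+2\sum_{\lambda'<\lambda}A_{\lambda'},\qquad
\varrho_z(x)=D_zh_1(x)+2h_1(x)\1_{z<x}.
\]

\begin{prop}\label{Psize}
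For $x\in\R$, we have
\begin{gather}
h_1,\ D_zh_1\lesssim\beta\ep^{1/2},\qquad h_1'\lesssim\beta\ep^{-1/2},\qquad\varrho_z,\ \varrho_z^{[z]}\lesssim\beta\ep^{1/2}\e^{-c|x-z|/\ep},\label{b1}\\
\lambda^{1/2}h_{2,\lambda},\ A_\lambda\lesssim\beta^2\lambda^{1/4}e_\lambda(0),\qquad
\lambda^{1/2}D_zh_{2,\lambda},\ D_zA_\lambda\lesssim\beta^2\ep\lambda\,e_\lambda(x-z),\label{b2}\\
h_2\lesssim\beta^2,\qquad h_2'\lesssim\beta^2\ep^{-1/4},\qquad h_2''\lesssim\beta^2\ep^{-1},\qquad D_zh_2\lesssim\frac{\beta^2\ep}{|x-z|+\ep^{1/2}}.\label{b3}
\end{gather}
For $i=1,2$ and $q\ge4$, with $C$ independent of $q$,
\begin{equation}\label{b4}
\bigl\|\sup\nolimits_I|h_i|\bigr\|_q+\ep^{-1/2}\|D_zh_i(x)\|_q\le Cq\beta.
\end{equation}
Moreover, $A_\lambda(x)=\dv\psi^\lambda(x)$ and $\tilde h_2(x)=\sum_\lambda\dv\tilde\psi^\lambda(x)$. Here $\psi^\lambda_z$ and $\tilde\psi^\lambda_z$ depend only on the points of $\omega$ within distance $\lambda/n$ of $z$, and
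\begin{equation}\label{b5}
\psi^\lambda_z(x),\ \tilde\psi^\lambda_z(x)\lesssim\beta^2\ep\,e_\lambda(x-z).
\end{equation}
\end{prop}

The proof rests on a moment inequality. Let $\mathscr G(J)$ be the $\sigma$-field generated by the points of $N_n$ in $\R_+\times J$.

\begin{lem}\label{Lmom}
Let $c_0>0$. The following hold for $q\ge2$, with $C$ independent of $q$.

\textup{(a)} Let $\vartheta>0$ and let $\Pi$ be a Poisson process of rate at least $c_0\vartheta$. For integrable $\phi$, put $\phi_j=\int_{j/\vartheta}^{(j+1)/\vartheta}|\phi|$. Then
\[
\Bigl\|\int_0^\infty\phi(y)(-1)^{\Pi(y)}\dd y\Bigr\|_q\le C\sqrt q\Bigl(\sum_j\phi_j^2\Bigr)^{1/2}\le C\sqrt{q/\vartheta}\,\|\phi\|.
\]

\textup{(b)} Let $Z_p$ be $\mathscr G(J_p)$-measurable. Suppose that $\|\E[Z_p\mid\mathscr G(J)]\|_q\le m_p\e^{-c_0n|J_p\setminus J|}$ for every interval $J$, including the empty one. Then
\[
\Bigl\|\int Z_p^\circ\dd p\Bigr\|_q\le\frac{Cq}n\Bigl(\int m_p^2\dd p\Bigr)^{1/2},\qquad
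\Bigl\|\int_{J_p\ni z}Z_p\dd p\Bigr\|_q\le\frac{Cq}n\Bigl(\int_{J_p\ni z}m_p^2\dd p\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Martingale differences satisfy $\|\sum d_j\|_q^2\le(q-1)\sum\|d_j\|_q^2$ (Rio \cite{Ri}). In (a), reveal the cells $[j/\vartheta,(j+1)/\vartheta)$ one at a time. The $j$th difference is at most $C\sum_{i\ge j}\e^{-2c_0(i-j)}\phi_i$, and the mean obeys this bound with $j=0$. Young's convolution inequality gives (a).

For (b), cut $\mathcal O$ into cells of length between $1/n$ and $2/n$, with centres $z_i$. Let $\E_{i,j}$ be conditional expectation given the cells $i,\dots,j$, with $\E_{i,j}=\E$ for $i>j$. Put
\[
\Delta_{ij}=\E_{i,j}-\E_{i+1,j}-\E_{i,j-1}+\E_{i+1,j-1}.
\]
For $Z=\int Z_p\dd p$ we have $Z^\circ=\sum_j\sum_{i\le j}\Delta_{ij}Z$. The outer sum consists of martingale differences, and each inner sum of reversed martingale differences. So $\|Z^\circ\|_q^2\le q^2\sum_{i\le j}\|\Delta_{ij}Z\|_q^2$.

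Now $\Delta_{ij}Z_p=0$ unless $J_p$ meets both cells $i$ and $j$. In that case the hypothesis gives
\[
\|\Delta_{ij}Z_p\|_q\le Cm_p\e^{-c_0n(|y-z_i|+|y'-z_j|)}.
\]
The first inequality follows by Cauchy--Schwarz. For the second, add the mean. It is at most $\int_{J_p\ni z}m_p\e^{-c_0nr}\dd p$, and $\int_{J_p\ni z}\e^{-2c_0nr}\dd p\le Cn^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psize}]
Up to a factor $\pm2$, the variables $\varrho_z(x)$ and $\varrho_z^{[z]}(x)$ equal the part of the integral $h_1(x)$ over those $y$ which $z$ separates from $x$. So \eqref{b1} follows from Lemma \ref{Lmom}(a).

Lemma \ref{Lmom}(b) applies to $Z_p=\phi_p\chi_p$ with $m_p=|\phi_p|$. We have $D_z\chi_p=-2\chi_p\1_{J_p}(z)$. When $\lambda_p<2\lambda$ we have $r<\lambda/n$, so the pairs with $z\in J_p$ form a set of area at most $(\lambda/n)^2$. On this set $e_\lambda(x-y)\le e_\lambda(x-z)$ with a smaller $c$, because $\sqrt\lambda\,r\le C\ep\lambda$. With \eqref{kb}, this gives \eqref{b2}.

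Summing by \eqref{dy} gives \eqref{b3}. For $h_2''$ we use $h_2''=2\int\lambda_pk\xi_p\dd p-2V^\circ$, where the first term is $\lesssim\beta^2\ep^{-3/4}$ and $V\lesssim\beta^2\ep^{-1}$ by \eqref{b1}. The constants in \eqref{b1} and \eqref{b2} grow at most linearly in $q$. Hence, with $d=|x-x'|$,
\begin{equation}\label{mod}
\sum_{i=1}^2\|h_i(x)-h_i(x')\|_q\le Cq\bigl[\beta\min(\ep^{1/2},\ep^{-1/2}d)+\beta^2\min(d^{1/2},\ep^{-1/4}d)\bigr]\le Cq\beta d^{1/2}.
\end{equation}
Dyadic chaining gives the bound on the supremum in \eqref{b4}.

For the last assertion we solve a Stein--Chen equation. Write $N=\omega(J_p)$ and $\mu=\rho r$. Since
\[
\dv(\tau^N\1_{J_p})=N\tau^{N-1}-\mu\tau^N=\e^{-\mu(1-\tau)}\partial_\tau\bigl(\tau^N\e^{\mu(1-\tau)}\bigr)
\]
and $\zeta_p=(N+\mu)\chi_p-2\mu\xi_p$, we get $\xi_p=\dv(\eta_p\1_{J_p})$ and $\zeta_p=\dv(\tilde\eta_p\1_{J_p})$, where
\begin{align*}
\eta_p&=-\int_{-1}^1\e^{-\mu(1+\tau)}\tau^N\dd\tau,\\
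\tilde\eta_p&=-\chi_p-2\mu\eta_p=\e^{-2\mu}-\int_{-1}^1\e^{-\mu(1+\tau)}\tau^N\bigl[N-\mu+1-\mu(1+\tau)\bigr]\dd\tau.
\end{align*}
The last formula comes from integrating $\partial_\tau(\e^{-\mu(1+\tau)}\tau^{N+1})$.

Let $N_1=\omega(J_p\cap J)$ and $\mu_2=\rho|J_p\setminus J|$. Conditioning on $\mathscr G(J)$ turns $\tau^N$ into $\tau^{N_1}\e^{-\mu_2(1-\tau)}$. It turns $\tau^N(N-\mu)$ into the same quantity times $N_1^\circ+\mu_2(\tau-1)$. Moreover,
\[
\mu(1+\tau)+\mu_2(1-\tau)\ge\tfrac12\mu(1+\tau)+\mu_2.
\]
So $\eta_p$ and $\tilde\eta_p$ satisfy the hypothesis of Lemma \ref{Lmom}(b) with $m_p=C\lambda_p^{-1}$ and $m_p=C_q\lambda_p^{-1/2}$, respectively. Define $\psi_z^\lambda$ and $\tilde\psi_z^\lambda$ as the integrals of $k^1\eta_p$ and $k\tilde\eta_p$ over $\{p:z\in J_p,\ \lambda\le\lambda_p<2\lambda\}$. The lemma gives \eqref{b5}.
\end{proof}

The next proposition produces the constants in Theorem \ref{T1}. Let
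\[
\alpha_n(x,x')=\E\Gamma^+(h_2(x),h_2(x'))=\E\Gamma^-(h_2(x),h_2(x')),
\]
where the second equality is \eqref{mecke}.

\begin{prop}\label{Pmean}
Uniformly in $t\in[s,T]$ and $x,x'\in I$,
\begin{gather}
\E V(x)+\tfrac12\E h_2'(x)^2+\tfrac12\alpha_n(x,x)=c_n(x)+O(\beta^2),\label{m1}\\
|\alpha_n(x,x')|\le\frac{C\beta^4}{|x-x'|+\ep^{1/2}},\qquad|\E[\tilde h_2(x)h_2(x')]|\le C\beta^4,\label{m2}\\
|\E[A_\lambda(x)h_2(x')]|\le C\beta^4e_\lambda(x-x'),\qquad|\E[A_\lambda(x)h_2(x)]|\le C\beta^4\lambda^{-1/2}.\label{m3}
\end{gather}
Furthermore, $\int_I\alpha_n(x,x')\dd x'\to\alpha(x)$, uniformly in $t$ and locally uniformly in $x\in I$.
\end{prop}

We first replace the kernels by simpler ones.

\begin{lem}\label{Lker}
Let $x\in I$, $\lambda=\lambda_p$ and $\cE=\kappa\,e_\lambda(x-y)\bigl(\e^{-c|x-y|/\ep}+\ep\sqrt\lambda+\lambda^{-1}\bigr)$. Each of
\[
k^0(x,p),\qquad\rho^2(2\lambda)^{1/2}\,\E[\xi_ph_2(x)],\qquad\rho^2(2\lambda)^{-1/2}\,\E\Gamma^+(\xi_p,h_2(x))
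\]
equals $w_pg^0_\lambda(x-y)+O(\cE)$. Each of $k^1(x,p)$ and $\rho^2\E[\xi_ph_2'(x)]$ equals $w_pg^1_\lambda(x-y)+O(\cE)$.
\end{lem}

\begin{proof}
For every sufficiently small $c$,
\[
|g^j_\lambda(x-y-d)-g^j_\lambda(x-y)|\le C\bigl(\sqrt\lambda|d|+\1_{|x-y|\le|d|}\bigr)\e^{-c\sqrt\lambda(|x-y|-|d|)}.
\]
Integrating in $d$ against $|v(y+d,p)|$ and using \eqref{vb} proves the claims for $k^0$ and $k^1$.

Let $\tilde p=(\tilde y,\tilde y')$ be another pair, $\tilde\lambda=\lambda_{\tilde p}$ and $U=n(|y-\tilde y|+|y'-\tilde y'|)$. By \eqref{cov} and the formula for $D_z\chi_p$,
\[
\E[\xi_p\xi_{\tilde p}]=\bigl(1-\e^{-4\rho|J_p\cap J_{\tilde p}|}\bigr)\e^{-2tU},\qquad
\E\Gamma^+(\xi_p,\xi_{\tilde p})=4n|J_p\cap J_{\tilde p}|\,\e^{-2tU}.
\]
The factors $1-\e^{-4\rho|J_p\cap J_{\tilde p}|}$, $2n|J_p\cap J_{\tilde p}|/\lambda$ and $\lambda/\tilde\lambda$ are all $1+O((1+U)^2/\lambda)$.

Passing from $p$ to $\tilde p$ moves $y$ and $r$ by at most $U/n$, and moves $\lambda$ by at most $2U$. Here $|\partial_rw|\le C\kappa\ep^{-1}\e^{-c\ep\lambda}$ and $|\partial_\lambda g^j_\lambda(x)|\le C\lambda^{-1}\e^{-c\sqrt\lambda|x|}$. The exponential weights change by a factor at most $\exp(C\sqrt U+C\ep U)$. With the first display, this shows that for large $n$
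\[
k^j(x,\tilde p)=w_pg^j_\lambda(x-y)+O(\cE\,\e^{sU}).
\]
It remains to integrate against $\rho^2\e^{-2tU}\dd\tilde p$, which is a probability measure on $\R^2$.

The constraint $\tilde y<\tilde y'$ removes mass $O(\e^{-c\lambda})$. The constraint $\tilde p\in\mathcal O^2$ removes mass $O(\e^{-cn})$, unless $y$ or $y'$ is at distance at least $c$ from $I$. In that case $\sqrt\lambda|x-y|+\ep\lambda\ge c\sqrt\lambda$, so the main term is itself $O(\cE)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmean}]
We have $\E V=\int v\,\e^{-2\rho r}\dd p$. Putting $y'=y$ in \eqref{v} changes $v$ by at most $C\beta^2n^2\e^{-c|x-y|/\ep}(r/\ep+\1_{J_p}(x))$, which contributes $O(\beta^2)$. Hence
\begin{equation}\label{EV}
\E V(x)=\beta^2\int_{\mathcal O}ny\,\e^{-4\sqrt{ny}|x-y|}\dd y+O(\beta^2)=\tfrac12\beta^2\sqrt{nx}+O(\beta^2).
\end{equation}

With $\lambda=\lambda_p$ as an integration variable,
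\begin{equation}\label{meas}
\rho^{-2}\kappa^2\dd p\le C\beta^4\dd y\dd\lambda,\qquad\int\cE\dd y\le C\kappa(\ep+\lambda^{-3/2})\e^{-c\ep\lambda}.
\end{equation}
The last bound has integral $O(\kappa)$ over $\lambda\ge1$. So Lemma \ref{Lker} gives
\[
\alpha_n(x,x')=\rho^{-2}\int w_p^2\,g^0_\lambda(x-y)g^0_\lambda(x'-y)\dd p+O(\beta^4),\qquad
\E h_2'(x)^2=\alpha_n(x,x)+O(\beta^4).
\]
The main term is at most $C\beta^4\int\lambda^{-1/2}e_\lambda(x-x')\dd\lambda$. This proves the first bound in \eqref{m2}.

For $x'=x$, expand $w(y,r)^2$ at $y=x$ using \eqref{vb}. The linear term integrates to zero, up to an exponentially small boundary term. The quadratic remainder contributes $O(\beta^4\int\lambda^{-3/2}\dd\lambda)$. By \eqref{w},
\begin{align*}
\alpha_n(x,x)&=\beta^4nx\int_0^\infty\frac{\e^{-4r\sqrt{n(x+r)}}}{\sqrt{2+4nr}}\dd r+O(\beta^4)\\
&=\beta^4nx\int_0^\infty\frac{\e^{-4r\sqrt{nx}}}{2\sqrt{nr}}\dd r+O(\beta^4)
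=\frac{\sqrt\pi}4\beta^4n^{1/4}x^{3/4}+O(\beta^4).
\end{align*}
With \eqref{EV}, this is \eqref{m1}. Similarly, since $(\int g^0_\lambda)^2=2/\lambda$, we have on compact subsets of $I$
\[
\int_I\alpha_n(x,x')\dd x'=\beta^4x\int_0^\infty\frac{2n\,\e^{-4r\sqrt{n(x+r)}}}{1+2nr}\dd r+O(\beta^4)=\tfrac12\beta^4x\log n+O(\beta^4).
\]

Next, $\E[A_\lambda(x)h_2(x')]$ is the integral of $k^1(x,p)\E[\xi_ph_2(x')]$ over $\lambda\le\lambda_p<2\lambda$. The first bound in \eqref{m3} follows from Lemma \ref{Lker} and \eqref{meas}. For $x'=x$ the function $g^0g^1$ is odd, so $\int w_p^2g^0g^1\dd y=O(\kappa^2\lambda^{-1}\e^{-c\ep\lambda})$. The total is then at most $C\beta^4\lambda^{1/2}(\lambda^{-1}+\ep)\e^{-c\ep\lambda}\le C\beta^4\lambda^{-1/2}$.

Finally, $\E[\zeta_p\xi_{\tilde p}]=0$ if $J_p$ and $J_{\tilde p}$ are disjoint. Otherwise,
\[
\E[\zeta_p\xi_{\tilde p}]=-2\rho|J_p\setminus J_{\tilde p}|\,\e^{-2tU}+2\rho|J_p|\,\e^{-2\rho(|J_p|+|J_{\tilde p}|)}=O(\e^{-sU}).
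\]
Since $n^{-2}\int k(x,p)^2\dd p\le C\beta^4$, Schur's test gives the second bound in \eqref{m2}.
\end{proof}

We also need to bound integrals over $z$ and their fluctuations.

\begin{lem}\label{Lloc}
Let $m\ge0$ be deterministic. Whenever $|z-z'|\le2/n$, assume $Y_{z'}\lesssim m(z)$ for the upper sign and $Y_{z'}^{[z']}\lesssim m(z)$ for the lower sign. Then $\int_{\mathcal O}|Y_z|\,\nu^\pm(\mathrm dz)\lesssim n\int m$. If, in addition, $Y_z$ depends only on the points of $\omega$ within distance $\lambda/n$ of $z$, then
\[
\Bigl(\int_{\mathcal O}Y_z\,\nu^\pm(\mathrm dz)\Bigr)^\circ\lesssim(n\lambda)^{1/2}\|m\|.
\]
For $m(z)=Ae_\lambda(x-z)$, the right side is at most $CA\ep^{-1}\lambda^{1/4}e_\lambda(0)$.
\end{lem}

\begin{proof}
Use the cells of Lemma \ref{Lmom}. The integral of $|Y_z|$ over a cell $J$ is $\lesssim\inf_Jm$. For the lower sign, this follows from \eqref{mecke} and
\[
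\sum_{z\in\omega\cap J}|Y_z|\le\omega(J)\Bigl(\sum_{z\in\omega\cap J}|Y_z|^{2q}\Bigr)^{1/2q}.
\]
Summing gives the first claim. For the second, divide the cells into $O(\lambda)$ classes, within each of which the integrals are independent. Apply the martingale inequality within each class and Cauchy--Schwarz across the classes.
\end{proof}

Define
\[
L^\pm(x)=\tfrac12\rho\sum_\lambda\int\psi_z^\lambda(x)D_zS_\lambda(x)\dd z+\tfrac12\Gamma^\pm(h_2(x),h_2(x)).
\]
Since $h_2'^2=\sum_\lambda A_\lambda S_\lambda$, \eqref{ibp} gives $\E L^\pm=\frac12\E h_2'^2+\frac12\alpha_n(x,x)$.

\begin{cor}
For $x,x'\in I$ and every interval $J\subset I$,
\begin{gather}
\int_{z<x'}D_zh_2(x)\,\nu^\pm(\mathrm dz)\lesssim\beta^2\ep^{-1},\label{f1}\\
\Gamma^\pm(h_2(x),h_2(x'))^\circ\lesssim\frac{\beta^4\ep^{1/4}}{|x-x'|+\ep^{1/2}},\label{f2}\\
\Bigl(\rho\int\psi^\lambda_z(x)D_zh_2(x')\dd z\Bigr)^\circ\lesssim\beta^4\ep^{1/4}e_\lambda(0),\quad\text{and likewise for }\tilde\psi^\lambda,\label{f3}\\
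\int_JL^\pm(x)^\circ\dd x\lesssim\beta^4|J|^{1/2}.\label{f4}
\end{gather}
\end{cor}

\begin{proof}
Split each factor into dyadic scales, apply Lemma \ref{Lloc} at the larger scale with \eqref{b2} and \eqref{b5}, and sum by \eqref{dy}. The individual terms are as follows.

In \eqref{f1}, scale $\lambda$ has fluctuation $\lesssim\beta^2\lambda^{3/4}e_\lambda(0)$. The mean is controlled by \eqref{mecke} and
\[
|\E D_zh_2|\le2\int_{J_p\ni z}|k|\,\e^{-2\rho r}\dd p\le C\beta^2\ep.
\]
In \eqref{f2}, scales $\lambda\ge\lambda'$ contribute $\beta^4\ep\lambda^{3/4}e_\lambda(0)\lambda'^{1/2}e_{\lambda'}(x-x')$. In \eqref{f3}, scale $\lambda'$ of $h_2$ contributes $\beta^4\ep\lambda'^{1/2}(\lambda\vee\lambda')^{1/4}e_{\lambda\vee\lambda'}(0)$.

In \eqref{f4}, for $\lambda\ge\lambda'$, take $m(z)=\beta^4\ep^2(\lambda\lambda')^{1/2}\int_Je_\lambda(x-z)\dd x$. By Young's inequality the contribution is $\beta^4\ep(\lambda\lambda')^{1/2}e_\lambda(0)|J|^{1/2}$.
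\end{proof}

\section{Moments of $u_n$}\label{s4}

For $f\in\mathcal C_c^\infty((s,T)\times I)$, let
\[
M_n^t(f)=\int_s^t\la V^\circ(t'),f(t')\ra\dd t',\qquad M^t(f)=\int_s^t\!\!\int_If\sqrt\alpha\dd W.
\]
The field $V^\circ$ will turn out to be the new noise. The aim of this section is the following result.

\begin{prop}\label{Pmom}
Let $\mathscr C$ be a countable set of such functions $f$. There are non-increasing processes $\Lambda_n:[s,T]\to(0,1]$, with $\Lambda_n(T)\to1$ in probability, such that for $f\in\mathscr C$ and $\ell\in\{0,1,2\}$,
\begin{equation}\label{c1}
\E\bigl[\Lambda_n(t)\e^{M_n^t(f)}u_n(t)^{\otimes\ell}\bigr]\to\bar G(t):=\E\bigl[\e^{M^t(f)}u(t)^{\otimes\ell}\bigr]
\end{equation}
in $L^2(I^\ell)$, uniformly in $t$. Moreover,
\begin{equation}\label{c2}
\int_s^T\E\bigl[\Lambda_n(t)\|u_n(t)\|^2\bigr]\dd t\to\int_s^T\E\|u(t)\|^2\dd t.
\end{equation}
\end{prop}

Fix $f$ and $\ell$. The space variables are $x_1,\dots,x_\ell$, and there are none when $\ell=0$. Define
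\[
\cU(G,G_1)=\int_{I^\ell}\Bigl(\tfrac12\la\alpha,f^2\ra+\sum_i(\alpha f)(x_i)\Bigr)GG_1+\1_{\ell=2}\int_I\alpha(x)(GG_1)(x,x)\dd x.
\]
By the Cameron--Martin formula, the normalized weight $\e^{M^t(f)}$ adds the potential $\alpha f$ to \eqref{she}. The It\^o isometry then shows, as in \cite{BC}, that $\bar G$ solves the Duhamel form of
\begin{equation}\label{Gbar}
\la\partial_t\bar G,G\ra=-\tfrac12\la\nabla\bar G,\nabla G\ra+\cU(\bar G,G)\quad(G\in H^1_0(I^\ell)),\qquad\bar G(s)=u_0^{\otimes\ell}.
\end{equation}
The Duhamel equation has a unique solution, since its kernel has the integrable singularity $(t-t')^{-1/2}$. The form in \eqref{Gbar} is a time-independent closed symmetric form on $H_0^1$ plus a bounded potential. Hence $\int_s^T(\|\bar G\|_{H^1}^2+\|\partial_t\bar G\|^2)\dd t<\infty$.

Let $H=H_1+H_2$ and $H^*=\sup_{I^\ell}|H|$, where
\[
H_1=\sum_ih_1(x_i),\qquad H_2=\sum_ih_2(x_i)+\la h_2,f\ra.
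\]
By \eqref{b4}, for every fixed $C$,
\begin{equation}\label{exp}
\e^{CH^*}-1\lesssim\beta,\qquad\e^{C|D_zH|}-1\lesssim\beta\ep^{1/2}.
\end{equation}
Put $U_0=\sum_i(\beta\theta_n-c_n)(x_i)+\la V^\circ,f\ra$ and
\[
R^\pm=\pm\partial_tH+\tfrac12\Delta H+\tfrac12|\nabla H|^2+\int(\e^{D_zH}-1)\,\nu^\pm(\mathrm dz)+U_0.
\]
These are the potentials left after conjugation by $\e^H$. Both signs are needed because the environment is not reversible.

Below, $G$ ranges over the $H_0^1(I^\ell)$-valued functions of the environment whose norm grows at most polynomially in $\omega(\mathcal O)$. For fixed $n$, all the coefficients that we use also have polynomial growth, and $H$ and $\nabla H$ are bounded. Let
\[
\cD(G)=\tfrac12\E\|\e^H\nabla G\|^2+\tfrac12\E\int_{I^\ell}\!\int\e^{H+H^{[z]}}(D_zG)^2\,\nu^+(\mathrm dz).
\]
A \emph{killing rate} is a measurable function $K=K_n(t,\varsigma,\omega)\ge0$, of polynomial growth for fixed $n$, such that $\sup_t\|K_n\|_4\to0$.

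\begin{defn}
A random function $R$ on $[s,T]\times I^\ell$ is \emph{negligible} if, for each $\delta>0$, there is a killing rate $K$ such that for large $n$ and all $t,G$,
\[
\bigl|\E\la R\e^{2H}G,G\ra\bigr|\le\delta\cD(G)+\E\bigl[K\|\e^HG\|^2\bigr].
\]
We write $R\equiv R_1$ if $R-R_1$ is negligible. We call $R$ \emph{small} if $R\lesssim o(1)$ uniformly, or if $\ell=2$ and $R\lesssim m_n(|x_1-x_2|)$ with $\int_0^{b-a}m_n\to0$.
\end{defn}

Four rules will reduce $R^\pm$ to a deterministic function.

\begin{lem}\label{Lrule}
\textup{(i)} A small function is negligible.

\textup{(ii)} If $Y$ is absolutely continuous in $x_i$ and $Y\lesssim o(1)$, then $\partial_iY+2Yh'(x_i)\equiv0$.

\textup{(iii)} If $R$ is odd and $R\lesssim\ep^{-1/2}$, then $R\equiv0$.

\textup{(iv)} Let $\psi$ be even, with $\psi_{z'}\lesssim\ep\,m(z)$ for $|z-z'|\le2/n$. If $\int m\dd z\le C$ and $\int m^2\dd z$ is small, then $\dv\psi\equiv2\rho\int\psi_zD_zH_2\dd z$.
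\end{lem}

\begin{proof}
(i) Let $\ell=2$ and extend $G$ and $R$ by zero. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{tr}
\sup_d\int G(x,x+d)^4\dd x\le4\int|G|^3|\partial_2G|\le C\|G\|\,\|\nabla G\|^3.
\end{equation}
So, with $Y=\int(\int R(x,x+d)^2\dd x)^{1/2}\dd d$,
\begin{equation}\label{young}
|\la R\e^{2H}G,G\ra|\le CY\e^{2H^*}\|G\|^{1/2}\|\nabla G\|^{3/2}\le\tfrac\delta2\|\e^H\nabla G\|^2+C\delta^{-3}Y^4\e^{16H^*}\|\e^HG\|^2.
\end{equation}
Minkowski's inequality gives $Y\lesssim o(1)$, so the last coefficient is a killing rate by \eqref{exp}. For $\ell=1$ use $Y=\|R\|$, and for $\ell=0$ take $K=|R|$.

(ii) Integration by parts gives $\int(\partial_iY+2Y\partial_iH)\e^{2H}G^2=-2\int Y\e^{2H}G\partial_iG$. Apply Cauchy--Schwarz, and then (i) to $Y^2$.

For the other two rules, put $F=\e^HG$. Then $D_z(F^2)=F^2(\e^{2D_zH}-1)+\e^{2H^{[z]}}D_z(G^2)$. The last term is at most
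\[
\e^{(H+H^{[z]})/2}|D_zG|\,\bigl(\e^{3D_zH/2}|F|+\e^{D_zH/2}|F^{[z]}|\bigr)
\]
in absolute value. By Cauchy--Schwarz and \eqref{mecke},
\begin{equation}\label{env}
\Bigl|\E\int_{I^\ell}\!\int\psi_z\bigl[D_z(F^2)-F^2(\e^{2D_zH}-1)\bigr]\nu^+(\mathrm dz)\Bigr|\le\delta\cD(G)+\delta^{-1}\E\int_{I^\ell}Q_\psi F^2,
\end{equation}
where $Q_\psi=\int\psi_z^2\e^{3D_zH}\nu^+(\mathrm dz)+\int(\psi_z^2\e^{D_zH})^{[-z]}\nu^-(\mathrm dz)$. When $Q_\psi$ is small, (i) applies to the last term.

(iii) Take $\psi_{a_0}=-R/(2na_0)$ and $\psi_z=0$ on $\mathcal O$. Since $R$ is odd, $\E[RF^2]=\E\int\psi_zD_z(F^2)\nu^+(\mathrm dz)$. We have $Q_\psi\lesssim\ep$, so $R\equiv-\frac12R(\e^{-4H_1}-1)$. The right side is $\lesssim\beta$.

(iv) By Lemma \ref{Lloc}, $Q_\psi\lesssim\int m^2$. So \eqref{ibp} and \eqref{env} give $\dv\psi\equiv\rho\int\psi_z(\e^{2D_zH}-1)\dd z$. Replacing $\e^{2D_zH}-1$ by $2D_zH$ makes an error $\lesssim\beta^2$. The term $\rho\int\psi_zD_zH_1\dd z$ is odd and $\lesssim\beta\ep^{-1/2}$.
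\end{proof}

We refer to these as rules (i)--(iv). We first remove the terms that contain $h_1$.

\begin{lem}\label{L1}
We have
\[
R^\pm\equiv\sum_i\bigl(V-c_n+\tfrac12h_2''+\tfrac12h_2'^2\bigr)(x_i)+(\pm\partial_t+\cL^\pm)H_2+\tfrac12\Gamma^\pm(H_2,H_2)+\la V^\circ,f\ra.
\]
\end{lem}

\begin{proof}
Expand $\e^{D_zH}-1$ to third order. The integral of the remainder is $\lesssim n\beta^4\ep^2=\beta^4$. Throughout we use Proposition \ref{Psize}, Lemma \ref{Lloc} and
\begin{equation}\label{split}
\begin{gathered}
D_zh_1(x)=-2h_1(x)\1_{z<x}+\varrho_z(x),\qquad\int|\varrho_z|\,\nu^\pm(\mathrm dz)\lesssim\beta\ep^{-1/2},\\
\nu^+[a_0,x)=nx,\qquad\nu^-[a_0,x)-nx\lesssim\ep^{-1}.
\end{gathered}
\end{equation}

(1) \emph{Terms linear in $h_1$.} The term $\partial_th_1=h_1/(2t)$ is small. By \eqref{split}, the odd function $(\cL^--\cL^+)h_1$ is $\lesssim\beta\ep^{-1/2}$. The remaining linear terms cancel $\beta\theta_n$, by \eqref{h1eq}.

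(2) \emph{Cubic and mixed jump terms.} The functions $\int(D_zH_1)^3\nu^\pm(\mathrm dz)$ and $\Gamma^\pm(H_1,H_2)$ are odd and $\lesssim\beta^3\ep^{-1/2}$. For the second one we use \eqref{split} and \eqref{f1}. The same two estimates give $\int(D_zH_1)^2D_zH_2\,\nu^\pm(\mathrm dz)\lesssim\beta^4$. By \eqref{b3}, the other cubic terms are $\lesssim\beta\ep^{1/2}\cdot\beta^4\ep^{-1/2}$. So all these terms are negligible.

(3) \emph{The term $h_1'h_2'$.} Let $Y=\frac12(1-\e^{-2h_1})h_2'$, so that $Y\lesssim\beta^3\ep^{1/4}$. Then
\[
h_1'h_2'=Y'+2Yh'-\tfrac12(1-\e^{-2h_1})(h_2''+2h_2'^2).
\]
Rule (ii) removes $Y'+2Yh'$. Up to an error $\lesssim\beta^4$, the last term is $-h_1(h_2''+2h_2'^2)$. This is odd and $\lesssim\beta^3\ep^{-1/2}$.

(4) \emph{Terms quadratic in $h_1$.} By \eqref{split},
\[
\Gamma^\pm(h_1(x),h_1(x'))-4n(x\wedge x')h_1(x)h_1(x')\lesssim\beta^2.
\]
Hence
\[
\tfrac12|\nabla H_1|^2+\tfrac12\Gamma^\pm(H_1,H_1)\equiv\sum_iV(x_i)+\1_{\ell=2}R_{12},\qquad R_{12}=4n(x_1\wedge x_2)h_1(x_1)h_1(x_2).
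\]
It remains to prove that $R_{12}\equiv0$. Its size is $\beta^2\ep^{-1}$, so we use its oscillation both in $x_1$ and in the environment.

Let $\ep_*=\ep/\beta$, and let $\bar R$ be the average of $R_{12}(\cdot,x_2)$ over $[x_1-\ep_*,x_1+\ep_*]$. Then $R_{12}-\bar R=\partial_1^2Y$, where $Y$ is the convolution of $R_{12}$ in $x_1$ with $-(\ep_*-|x|)_+^2/(4\ep_*)$. Thus $Y$ is even, $Y\lesssim\ep$ and $\partial_1Y\lesssim\beta$. Evaluate the correctors at $x_1$. Rules (ii), (iii) and (ii) give in turn
\[
\partial_1^2Y\equiv-2h'\partial_1Y\equiv-2h_2'\partial_1Y\equiv4Yh_2'h'+2Yh_2''.
\]
The right side is $\lesssim\beta^2$. So $R_{12}\equiv\bar R$.

The average of $(x\wedge x_2)h_1(x)$ is the integral of $\sigma$ against a kernel bounded by $C\beta^2\sqrt n\,\e^{-c|x_1-y|/\ep_*}$. Lemma \ref{Lmom}(a) therefore gives $\bar R\lesssim\beta^{5/2}\ep^{-1}$. With $d=|x_1-x_2|$, it follows that $\bar R\1_{d\le\ep_*}$ is small.

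For $d>\ep_*$, let $J$ be the middle third of the interval between $x_1$ and $x_2$. Adding a point $z\in J$ reverses one factor of $\bar R$ and preserves the other, apart from the tails of the kernels. By Lemma \ref{Lmom}(a),
\[
\bar R^{[z]}+\bar R\lesssim\beta^{5/2}\ep^{-1}\e^{-cd/\ep_*}.
\]
Put $\psi_z=-\bar R\1_J(z)/(2\rho|J|)$. Then
\begin{align*}
\dv\psi-\bar R&=\frac{\bar R}2\Bigl(\frac{\omega(J)}{\rho|J|}-1\Bigr)-\frac1{2\rho|J|}\sum_{z\in\omega\cap J}(\bar R^{[z]}+\bar R)\\
&\lesssim\beta^{5/2}\bigl(d^{-1/2}+\ep^{-1}\e^{-cd/\ep_*}\bigr),
\end{align*}
which is small. Rule (iv) applies with $m=\beta^{5/2}/d$ on the $2/n$-neighbourhood of $J$, because $\beta^5d^{-1}\1_{d>\ep_*}$ is small. Finally, \eqref{b3} gives $D_zH_2\lesssim\beta^2\ep(d^{-1}+\log n)$ on $J$. Hence
\[
\rho\int\psi_zD_zH_2\dd z\lesssim\beta^{9/2}(d^{-1}+\log n)\1_{d>\ep_*},
\]
which is small as well.
\end{proof}

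\begin{lem}\label{L2}
We have $R^\pm\equiv U_n$, where
\[
U_n=\frac12\iint\alpha_n(x,x')f(x)f(x')\dd x\dd x'+\sum_i\int\alpha_n(x_i,x')f(x')\dd x'+\1_{\ell=2}\,\alpha_n(x_1,x_2).
\]
\end{lem}

\begin{proof}
Let $\tilde H_2=\sum_i\tilde h_2(x_i)+\la\tilde h_2,f\ra$. Insert \eqref{h2eq} in Lemma \ref{L1}. The terms $h_2$, $\la h_2,f\ra$, $\la h_2,\partial_tf\ra$ and $\la h_2,f''\ra$ are small. By \eqref{f2}, each term of $\Gamma^\pm(H_2,H_2)$ other than $\Gamma^\pm(h_2(x_i),h_2(x_i))$ differs from its mean by a small function. Therefore
\begin{equation}\label{red}
R^\pm\equiv U_n-\tfrac2t\1_-\tilde H_2+\sum_i\bigl(\E V-c_n+\tfrac12h_2'^2+\tfrac12\Gamma^\pm(h_2,h_2)\bigr)(x_i).
\end{equation}

(1) \emph{The term $\tilde H_2$.} By \eqref{b5}, $\tilde H_2=\dv\psi$, and rule (iv) applies with $\int m+\|m\|\le C\beta^2$. The mean of $\rho\int\psi_zD_zH_2\dd z$ is $\E[\tilde H_2H_2]=O(\beta^4)$, by \eqref{ibp} and \eqref{m2}. Its fluctuation is $\lesssim\ep^{1/4}\log n$, by \eqref{f3}. So $\tilde H_2\equiv0$.

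(2) \emph{The term $h_2'^2$.} Evaluate $A_\lambda$, $S_\lambda$ and $\psi^\lambda$ at $x_i$. By \eqref{ibp},
\[
h_2'^2=\dv\psi+\rho\sum_\lambda\int\psi_z^\lambda D_zS_\lambda\dd z,\qquad\psi_z=\sum_\lambda\psi_z^\lambda S_\lambda^{[z]}.
\]
By \eqref{b2}, \eqref{b5} and \eqref{dy}, we may take $m(z)=\beta^4(|x_i-z|+\ep^{1/2})^{-1/2}$ in rule (iv). Indeed, $\int m^2\le C\beta^8\log n\to0$. In the resulting integral, replacing $S_\lambda^{[z]}$ by $S_\lambda$ makes an error $\lesssim\beta^6\ep^{1/2}\sum_\lambda\lambda^{1/2}e_\lambda(0)\le C\beta^6$. Thus
\[
\dv\psi\equiv2\sum_\lambda S_\lambda\,\rho\int\psi_z^\lambda D_zH_2\dd z\equiv2\sum_\lambda S_\lambda\,\E[A_\lambda H_2].
\]
The second step has error $\lesssim\beta^6$, by \eqref{f3} and $S_\lambda\lesssim\beta^2\lambda^{1/4}$. By \eqref{m3}, the last sum is $\lesssim\beta^6(1+\1_{\ell=2}|x_1-x_2|^{-1/2})$, so it is small.

We have shown that $\frac12h_2'^2+\frac12\Gamma^\pm(h_2,h_2)\equiv L^\pm$. By \eqref{m1}, the relation \eqref{red} becomes $R^\pm\equiv U_n+\sum_iL^\pm(x_i)^\circ$.

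(3) \emph{The fluctuation of $L^\pm$.} Let $\Psi(x)=\int_a^x\e^{2h}(L^\pm)^\circ$. We estimate it by Young's dyadic argument. Cut $[a,x]$ into intervals of length $d_j=2^{-j}(x-a)$, and freeze $\e^{2h}$ at their left endpoints. The resulting sums converge to $\Psi(x)$, and the first is $\lesssim\beta^4$. By \eqref{f4} and \eqref{mod}, consecutive sums differ by
\[
\lesssim\beta^4d_j^{-1/2}\bigl[\beta\min(\ep^{1/2},\ep^{-1/2}d_j)+\beta^2\min(d_j^{1/2},\ep^{-1/4}d_j)\bigr].
\]
Summing over $j$ gives $\Psi\lesssim\beta^4+\beta^6\log n\le C\beta^2$. The function $Y=\e^{-2h}\Psi$ satisfies $Y'+2Yh'=(L^\pm)^\circ$, so rule (ii) completes the proof.
\end{proof}

\begin{cor}\label{Cform}
For each $\delta>0$ there is a killing rate $K$ such that, for large $n$ and all $t,G$,
\begin{gather}
\bigl|\E\bigl[\la R^\pm\e^{2H}G,G\ra-\cU(G,G)\bigr]\bigr|\le\mathcal Q(G):=\delta\cD(G)+\E\bigl[K\|\e^HG\|^2\bigr],\label{A}\\
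\E\,\cU(G,G)\le\tfrac14\cD(G)+\E\bigl[(C+K)\|\e^HG\|^2\bigr],\label{B}
\end{gather}
where $C$ does not depend on $\delta$.
\end{cor}

\begin{proof}
By Proposition \ref{Pmean}, the terms of $U_n$ containing $f$ converge uniformly to the corresponding terms of $\cU$. They are covered by \eqref{exp} and rule (i).

Let $\ell=2$. Integrating $\partial_2(G^2)$ over a strip gives
\[
\int|G(x,x+d)^2-G(x,x)^2|\dd x\le C|d|^{1/2}\|G\|^{1/2}\|\nabla G\|^{3/2}.
\]
The bound on $\alpha_n$ in \eqref{m2} has integral $O(1)$ in $d=x'-x$, and integral $O(\beta^4)$ against $|d|^{1/2}$. Also $\int_I\alpha_n(\cdot,x')\dd x'\to\alpha$ in $L^2(I)$. With \eqref{tr}, we obtain
\[
\Bigl|\int_{I^2}\alpha_n\e^{2H}G^2-\int_I\alpha(x)G(x,x)^2\dd x\Bigr|\le\bigl(o(1)+C(\e^{2H^*}-1)\bigr)\|G\|^{1/2}\|\nabla G\|^{3/2}.
\]
As in \eqref{young}, this and Lemma \ref{L2} prove \eqref{A}. For \eqref{B}, use \eqref{exp} and
\[
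\cU(G,G)\le C\|G\|^2+C\|G\|\,\|\nabla G\|\le\tfrac18\|\e^H\nabla G\|^2+C\e^{4H^*}\|\e^HG\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmom}]
We may assume $0\in\mathscr C$. Enumerate the triples $(f,\ell,\delta)$ with $\delta\in\{\frac18,\frac19,\dots\}$. Add the first $j_n$ killing rates given by Corollary \ref{Cform}, where $j_n\to\infty$ slowly. This gives one killing rate $K$ for which \eqref{A} and \eqref{B} hold, for each triple, when $n$ is large. Put $\Lambda_n(t)=\exp(-3\int_s^tK\dd t')$. Then $\Lambda_n(T)\to1$ in probability.

Let $F(t)$ be the conditional expectation of $\Lambda_n(t)\e^{M_n^t(f)}u_n(t)^{\otimes\ell}$ given the environment at time $t$. For a bounded function $\Phi$ of the environment, \eqref{mecke} gives $\E[F\cL^+\Phi-\cL^+(F\Phi)]=\E[\Phi\cL^-F]$. Hence the forward equation is
\[
\partial_tF=\tfrac12\Delta F+\cL^-F+(U_0-3K)F,\qquad F(s)=u_0^{\otimes\ell}.
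\]
For each $\omega$ this is a finite system of heat equations with bounded potentials, since $\cL^-$ only changes $\varsigma$ or removes points. For fixed $n$, the norms $\|u_n(t)\|_{H^1}$, and so $\|F(t)\|_{H^1}$, have a deterministic bound. This justifies the energy computation below.

Write $F=\e^H\bar G+\tilde F$ and $\tilde F=\e^HG$. We have
\[
\frac12\frac{\mathrm d}{\mathrm dt}\E\|\tilde F\|^2=\E\la\partial_t\tilde F,\tilde F\ra+\tfrac12\E\cL^+\|\tilde F\|^2.
\]
By \eqref{mecke} and an algebraic identity,
\begin{gather*}
\E\bigl[\tilde F\cL^-\tilde F+\tfrac12\cL^+(\tilde F^2)\bigr]=-\tfrac12\E\int(D_z\tilde F)^2\nu^+(\mathrm dz),\\
-(D_z\tilde F)^2=-\e^{H+H^{[z]}}(D_zG)^2+\tilde F^2(\e^{D_zH}-1)+\bigl(\tilde F^2(\e^{D_zH}-1)\bigr)^{[z]}.
\end{gather*}
Likewise, $\la\Delta\tilde F,\tilde F\ra=-\|\e^H\nabla G\|^2+\la\Delta H+|\nabla H|^2,\tilde F^2\ra$. Combining these identities with \eqref{mecke} and \eqref{Gbar}, we find
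\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\E\|\tilde F\|^2={}&-\cD(G)+\E\bigl\la(\tfrac12R^++\tfrac12R^--3K)\e^{2H}G,G\bigr\ra\\
&+\E\bigl[\la R^-\e^{2H}\bar G,G\ra-\cU(\bar G,G)\bigr]\\
&-3\E\la K\e^{2H}\bar G,G\ra-\E\int_{I^\ell}(\e^{2H}-1)\bigl(\tfrac12\nabla\bar G\cdot\nabla G+G\,\partial_t\bar G\bigr).
\end{align*}

We bound the first line by \eqref{A} and \eqref{B}. By polarization of \eqref{A}, the second line is at most $\frac12\mathcal Q(G)+\frac12\mathcal Q(\bar G)$. Since $\bar G$ is deterministic, $\mathcal Q(\bar G)\le(C\delta+o(1))\|\bar G\|_{H^1}^2$. By Cauchy--Schwarz and \eqref{exp}, the third line is at most
\[
\tfrac14\cD(G)+\E\|\tilde F\|^2+o(1)\bigl(\|\bar G\|_{H^1}^2+\|\partial_t\bar G\|^2\bigr).
\]
The positive multiples of $\E[K\|\tilde F\|^2]$ have total coefficient $5/2$, so the killing term absorbs them. Thus
\[
\frac12\frac{\mathrm d}{\mathrm dt}\E\|\tilde F\|^2+\tfrac14\cD(G)\le C\E\|\tilde F\|^2+(C\delta+o(1))\bigl(\|\bar G\|_{H^1}^2+\|\partial_t\bar G\|^2\bigr).
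\]
At time $s$, $\tilde F=(1-\e^H)u_0^{\otimes\ell}$ tends to zero. Apply Gronwall's lemma, let $n\to\infty$ and then $\delta\to0$. This gives
\[
\sup_t\E\|\tilde F(t)\|^2+\int_s^T\cD(G(t))\dd t\to0.
\]
Since $\E F=\E[\e^H]\bar G+\E\tilde F$, we obtain \eqref{c1}. For \eqref{c2}, take $\ell=2$ and $f=0$, and restrict to the diagonal. The trace inequality gives $\E\int_I|\tilde F(x,x)|\dd x\le C\cD(G)^{1/2}$, which finishes the proof.
\end{proof}

\begin{rem}
The bounds that we use on $K$ are moment bounds at a fixed time. This is why no estimate uniform in time, and no large deviation bound on the environment, is needed.
\end{rem}

\section{Limit law of $u_n$}\label{s5}

Write $M_n=M_n^T$ and $M=M^T$. We first find the joint limit of the two noises.

\begin{prop}\label{Pnoise}
For any test functions $f_1,\dots,f_j$, the vector $(B_n,M_n(f_1),\dots,M_n(f_j))$ converges in law to $(B,M(f_1),\dots,M(f_j))$, with $B$ independent of $W$.
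\end{prop}

\begin{proof}
Apply \eqref{c1} with $\ell=0$ to the rational multiples of $f$. This gives
\[
\E\bigl[\Lambda_n(T)\e^{\tau M_n(f)}\bigr]\to\E\,\e^{\tau M(f)}\qquad\text{for all rational }\tau.
\]
Since $\Lambda_n(T)\to1$ in $L^1$, it follows that $M_n(f)$ converges in law to $M(f)$. By linearity, $\mathbf M_n=(M_n(f_i))_i$ converges to $\mathbf M=(M(f_i))_i$. By Lemma \ref{BJlem}, the pairs $(B_n,\mathbf M_n)$ are tight. Let $(B,\mathbf M)$ be a subsequential limit.

Fix $t_0\ge0$, and add to $N_n$ a uniform point of $A=[t_0,t_0+n^{-1/3}]\times[0,n^{-1/3}]$. The new law has density $n^{-1/3}N_n(A)$, which tends to $1$ in $L^1$. For large $n$ the extra point does not change $\mathbf M_n$, which depends only on the points in $\R_+\times\mathcal O$. It reverses $\theta_n$ on a quadrant whose corner tends to $(t_0,0)$. Hence the law of $(B,\mathbf M)$ is unchanged when the increments of $B$ after time $t_0$ are reversed.

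By iteration, we may multiply the increments of $B$ on the strips $I_i\times[0,S]$ of a finite partition by independent fair signs. For a step function $g$ and a bounded continuous $\Phi$, this gives
\[
\E\bigl[\e^{\mathrm iB(g)}\Phi(\mathbf M)\bigr]=\E\Bigl[\Phi(\mathbf M)\prod_i\cos B(g\1_{I_i})\Bigr],
\]
where $B(g)$ is the Wiener integral. As the mesh tends to zero, the product tends to $\exp(-\frac12\iint g^2)$ in probability. So $B$ and $\mathbf M$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the finite sums
\[
Y(t,x)=\sum_j\varphi_j(t,x)\e^{M(f_j)},
\]
where, for some times $t_j$, the function $f_j$ is supported in $(s,t_j)\times I$ and $\varphi_j\in L^2([s,T]\times I)$ vanishes for $t<t_j$. These sums are dense in the adapted elements of $L^2(\Omega\times[s,T]\times I)$. Given $\delta>0$, choose one with $\int_s^T\E\|u-Y\|^2\dd t<\delta$.

Define $Y_n$ by replacing $M$ with $M_n$. Apply Proposition \ref{Pmom} to a set $\mathscr C$ containing all $f_j$ and $f_j+f_{j'}$. Then
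\[
\int_s^T\E\bigl[\Lambda_n(t)\|u_n(t)-Y_n(t)\|^2\bigr]\dd t\to\int_s^T\E\|u(t)-Y(t)\|^2\dd t<\delta.
\]
Indeed, expand the square. The three terms converge by \eqref{c2}, by \eqref{c1} with $\ell=1$ and by \eqref{c1} with $\ell=0$.

We have $\Lambda_n(t)\ge\Lambda_n(T)\to1$. So $u_n-Y_n$ tends to zero in probability in $L^2([s,T]\times I)$, as $n\to\infty$ and then $\delta\to0$. By Proposition \ref{Pnoise}, $(Y_n,B_n)$ converges in law to $(Y,B)$. Hence $(u_n,B_n)$ converges in law to $(u,B)$ \cite[Theorem 3.2]{Bi}.

A variable $\la u(t),\varphi\ra$ is treated in the same way. Approximate it in $L^2(\Omega)$ by combinations of $\e^{M(f_j)}$ with $f_j$ supported before $t$, and use \eqref{c1} with $\ell=2$ in place of \eqref{c2}. All the approximations converge jointly, by Proposition \ref{Pnoise}.
\end{proof}

\section{Blow-up of the moments of $u_n$}\label{s6}

We now prove Theorem \ref{T2}, under its hypotheses and for the unmodified field $\sigma$. We test $\mathcal Z_n$ against
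\[
\Xi=\int_{3/n\le r\le\ep}\int_s^T\xi_p(t)\dd t\dd p.
\]

\begin{prop}\label{Pblow}
For large $n$, $\Xi\lesssim n^{-3/2}\sqrt{\log n}$ and $\E[\mathcal Z_n\Xi]\ge c\beta_n^2n^{-3/2}(\log n)\,\E\mathcal Z_n$.
\end{prop}

The lower bound uses the ferromagnetic nature of $\sigma$.

\begin{lem}\label{Lgks}
Let $X$ be a continuous path in $I$ and $\Theta=\int_s^T\phi(t')\sigma(t',X_{t'})\dd t'$, where $\phi\ge0$ is bounded. Then $\E[\xi_p(t)\e^\Theta]/\E\e^\Theta$ is non-decreasing in $\phi$, and
\[
\E[\xi_p(t)\e^\Theta]\ge\tfrac12\E[\xi_p(t)\Theta^2]\ge0.
\]
\end{lem}

\begin{proof}
We use the second Griffiths inequality, in the form of Kelly and Sherman \cite{KS}. Let $\chi$ be a monomial in finitely many independent signs with non-negative means, and let $\Theta$ be a polynomial in them with non-negative coefficients. Then $\E[\chi\e^\Theta]/\E\e^\Theta$ is non-decreasing in each coefficient.

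Finitely many values of $\sigma$ are monomials in the parities of $N_n$ on disjoint sets. So the first claim follows by Riemann approximation of $\Theta$. For the second, $\E[\xi_p(t)\Theta^j]\ge0$ for every $j$, by \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pblow}]
Let $Z_p=\int_s^T\chi_p(t)\dd t$. Then
\[
\E[Z_p\mid\mathscr G(J)]=\int_s^T\e^{-2nt|J_p\setminus J|}(-1)^{N_n([0,t]\times(J_p\cap J))}\dd t.
\]
By Lemma \ref{Lmom}(a), this is $\lesssim(1+n|J_p\cap J|)^{-1/2}\e^{-2ns|J_p\setminus J|}\le C\lambda_p^{-1/2}\e^{-ns|J_p\setminus J|}$. Lemma \ref{Lmom}(b) gives the bound on $\Xi$.

For a path $X$, put $\Theta_X=\beta_n\int_s^T\theta_n(t,X_t)\dd t$ and $\E_X[\,\cdot\,]=\E[\,\cdot\,\e^{\Theta_X}]/\E\e^{\Theta_X}$. By the Feynman--Kac formula,
\[
\frac{\E[\mathcal Z_n\Xi]}{\E\mathcal Z_n}=\int\E_X[\Xi]\,\mathbb Q(\mathrm dX).
\]
To define $\mathbb Q$, start a Brownian motion at time $s$ with density proportional to $u_0$. Restrict it to the paths that stay in $I$, weight it by $\e^{-\int c_n(t,X_t)\mathrm dt}\,\E\e^{\Theta_X}$, and normalize. The density of $\mathbb Q$ with respect to Wiener measure is at most $\e^{Cn}$.

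Cut $[s,T]$ into $n$ equal intervals, with centres $t_j$. Call an interval \emph{good} if, on it, both the oscillation and the maximal local time of $X$ are at most $L\ep$. Under Wiener measure these events are independent. By scaling, each fails with a probability $\delta_L$ which does not depend on $n$ and tends to zero as $L\to\infty$. More than half of them fail with probability at most $2^n\delta_L^{n/2}$. So we can fix $L$ such that, with $\mathbb Q$-probability at least $1/2$, at least half of the intervals are good.

By Lemma \ref{Lgks}, $\E_X[\Xi]\ge0$ for every path. It therefore suffices to consider a path with at least $n/2$ good intervals. For a good interval $j$, let $o_j(y)$ be the time that $X$ spends within distance $1/n$ of $y$ during that interval. Then
\begin{equation}\label{occ}
o_j\le2Ln^{-3/2},\qquad\int o_j(y)\dd y=2(T-s)n^{-2},\qquad\operatorname{diam}\operatorname{supp}o_j\le(L+2)\ep.
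\end{equation}

Fix $p$ with $3/n\le r\le\ep$. Let $\Theta_p$ be the part of $\Theta_X$ coming from those times in good intervals at which $X$ is within $1/n$ of $y$ or $y'$. Each interval contributes at most $C\ep$ to $\Theta_p$. Condition on the points in $\R_+\times\mathcal O$ and apply Lemma \ref{Lmom}(a) to $N_n(\cdot,a_0)$. This gives $\|\Theta_p\|_{q'}\le C\sqrt{q'}$ for all $q'\ge2$, so $\E\e^{\Theta_p}\le C$.

Let $t',t''$ lie in interval $j$, and let $|x'-y|\le1/n$ and $|x''-y'|\le1/n$. The variables $\chi_p(t)$ and $\sigma(t',x')\sigma(t'',x'')$ are the parities of two sets $A,A'$ with $|A\cap A'|\ge s/n$ and $|A\triangle A'|\le r|t-t_j|+C/n$. So Lemma \ref{Lgks} and \eqref{cov} give
\[
\E_X[\xi_p(t)]\ge c\,\E[\xi_p(t)\Theta_p^2]\ge c\beta_n^2n^2\sum_{j\text{ good}}o_j(y)o_j(y')\e^{-2nr|t-t_j|}.
\]
Integrating in $t$ and $p$, we get
\[
\E_X[\Xi]\ge c\beta_n^2n\sum_{j\text{ good}}\int_{3/n}^\ep\frac{\mathrm d\Phi_j(d)}d,\qquad\Phi_j(d)=\int_{r<d}o_j(y)o_j(y')\dd p.
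\]
By \eqref{occ}, $\Phi_j(d)\le Cn^{-7/2}d$. For $d\le\ep$, cover the support of $o_j$ by $O(\ep/d)$ intervals of length $d$. Cauchy--Schwarz then gives $\Phi_j(d)\ge cn^{-7/2}d$. After an integration by parts, each integral above is at least $n^{-7/2}(c\log n-C)$. Summing over the good intervals proves the proposition.
\end{proof}

By H\"older's inequality, $\E[\mathcal Z_n\Xi]\le\|\mathcal Z_n\|_q\|\Xi\|_{q/(q-1)}$. Theorem \ref{T2} therefore follows from Proposition \ref{Pblow}.

\end{document}
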